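\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf How far is the SUSY WKB approximation from the exact spectrum?\\ Sharp bounds for arbitrary wells and arbitrary $\hbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An error bound for the supersymmetric WKB levels is proved that depends only on the level number $n$ and on the number $p$ of classical wells. The worst relative error is shown to be $p(\log n-\log\log n+O(1))/(\pi n)$, whether or not supersymmetry is broken. In a single well the errors cancel: the products of the first $N$ exact and approximate levels agree up to an absolute factor.
\end{abstract}

\section{Introduction}

The supersymmetric WKB (SWKB) rule of Comtet, Bandrauk and Campbell \cite{CBC} quantizes the action of the classical potential, without the Yukawa term. Gonz\'alez Le\'on, Mateos Guilarte and de la Torre Mayado \cite{GMT} derived it under a short-wavelength assumption and used it to compute spectra of anharmonic oscillators, for $\hbar$ as large as $1$ and without error estimates. In this paper we determine how accurate the rule is when no semiclassical assumption is made.

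The rule is exact for the conventional shape invariant potentials \cite{DKS,GMRB}. So is its version for broken supersymmetry \cite{GBR}, which is due to Eckhardt \cite{Eck} and to Inomata and Junker \cite{IJ}. In general it is not exact \cite{BGR}, and Nasuda and Sawado \cite{NS} have studied the residual in solvable families and stressed the interest of controlling it. Bohr--Sommerfeld rules for Schr\"odinger and Dirac operators are well understood for a fixed smooth potential as $\hbar\to0$, see \cite{DMY,VN,SW}. Those remainders are smaller than ours in that limit, but they depend on derivatives of the potential. The closest earlier results concern ordinary Schr\"odinger operators. Brau and Calogero \cite{BC} bound the number of bound states of a monotone potential by the action plus a potential-dependent logarithm. Dall'Ara and Martini \cite{DM} prove a Bohr--Sommerfeld formula with logarithmic error for wells of controlled power-like growth. We share with this line of work the classical idea of estimating a Pr\"ufer phase by the variation of a logarithm.

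We obtain three results. Theorem 1 bounds the relative error of every level with constants independent of the superpotential and of $\hbar$. Theorem 2 shows that the bound is sharp up to $O(1/n)$, and that no other rule based on the classical action can reduce its leading term by more than $11\%$. Theorem 3 relates the product of the levels of a single well to the action and to the norm of the ground state, and shows that the errors of successive levels cancel.

\section{The phase equation in SUSY quantum mechanics}

\subsection{Exact and approximate levels}

\noindent{\bf 1.} Let $W$ be the superpotential and $\Omega=dW/dx$. We assume throughout that $\Omega\in C^1(\mathbb R)$ and that $|\Omega(x)|\to\infty$ as $|x|\to\infty$. The two blocks of the Hamiltonian are
\[
h^{(0)}=\tfrac12A^*A ,\qquad h^{(1)}=\tfrac12AA^* ,\qquad A=\hbar\frac{d}{dx}+\Omega .
\]
For $\psi$ supported in a half-line where $\Omega\neq0$ we have $\|A\psi\|\,\|\psi\|\ge\int|\Omega||\psi|^2$, and likewise for $A^*$. Both spectra are therefore discrete. We denote their common positive part by $E_1<E_2<\cdots$.

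\medskip
\noindent{\bf 2.} Changing the sign of $\Omega$ exchanges the blocks, so we take $\Omega(+\infty)=+\infty$. If $\Omega(-\infty)=-\infty$, then $e^{-W/\hbar}$ is a zero mode and supersymmetry is unbroken. Otherwise it is broken. The SWKB levels $E_n^S$, $n\ge1$, are defined by
\begin{equation}
I(E_n^S)=\pi\hbar\nu_n ,\qquad I(E)=\int_{\mathbb R}(2E-\Omega^2)_+^{1/2}\,dx ,\qquad
\nu_n=\begin{cases}n&\text{unbroken,}\\ n-\frac12&\text{broken.}\end{cases}
\label{rule}
\end{equation}
All classically allowed intervals contribute to $I$, as in \cite{NS}. The relative error is
\[
\varepsilon_n=\frac{|E_n-E_n^S|}{\max(E_n,E_n^S)} .
\]

\noindent{\bf 3.} We say that there are {\it at most $p$ wells} if, for every $c>0$, the set $\{|\Omega|<c\}$ has at most $p$ components. A polynomial $\Omega$ of degree $p$ has this property. One well with unbroken supersymmetry means that $W$ is convex. These classes are invariant under dilations of $x$, so we set $\hbar=1$ in all proofs. We write
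\[
\lambda_n=\sqrt{2E_n} ,\qquad \mu_n=\sqrt{2E_n^S} ,\qquad K(\lambda)=I(\lambda^2/2) .
\]

\subsection{An exact quantization rule}

\noindent{\bf 1.} Let $\psi_0$ be a real eigenfunction of $h^{(0)}$ with $\lambda=\lambda_n$, and let $\psi_1=A\psi_0/\lambda$. The square integrable functions $u=\psi_0+\psi_1$ and $v=\psi_0-\psi_1$ satisfy $u'=-(\lambda+\Omega)v$ and $v'=(\lambda-\Omega)u$. Their polar angle $\alpha$, with $\tan\alpha=v/u$, obeys the phase equation
\begin{equation}
\alpha'=\lambda-\Omega\cos2\alpha .\label{phase}
\end{equation}
In particular, $\alpha$ crosses the values $\frac\pi4+\frac\pi2\mathbb Z$ only upwards.

\medskip
\noindent{\bf 2.} We call {\it tails} the maximal left and right half-lines on which $|\Omega|\ge\lambda$. Put $\alpha_+=n\pi+\frac\pi4$ and $\alpha_-=\alpha_+-\pi\nu_n$. For a suitable branch of $\alpha$,
\begin{equation}
\alpha_-<\alpha<\alpha_-+\tfrac\pi4\ \text{ on the left tail},\qquad
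\alpha_+-\tfrac\pi4<\alpha<\alpha_+\ \text{ on the right tail}.\label{tails}
\end{equation}
Indeed,
\[
(uv)'=(\lambda-\Omega)u^2-(\lambda+\Omega)v^2 ,\qquad (u^2-v^2)'=-4\lambda uv .
\]
On a tail $uv$ is integrable and monotone, strictly so far out. This fixes its sign, and the same argument then fixes the sign of $u^2-v^2$. Modulo $\pi$, we find $\alpha\in(0,\frac\pi4)$ on the right tail. On the left tail we find $\alpha\in(\frac\pi4,\frac\pi2)$ in the unbroken case and $\alpha\in(\frac{3\pi}4,\pi)$ in the broken case. The zeros of $\psi_0$ are the crossings of $\frac{3\pi}4+\pi\mathbb Z$. By Sturm's theorem \cite{Te} there are $n$ of them in the first case and $n-1$ in the second, which proves (\ref{tails}). The two ranges in (\ref{tails}) are disjoint, so the tails are disjoint too.

\medskip
\noindent{\bf 3.} For a locally Lipschitz function $s(x)$, define $\varphi$ in the same quadrant as $\alpha$ by $\tan\varphi=e^s\tan\alpha$. Then
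\begin{equation}
\varphi'=(\lambda-\Omega)e^{s}\cos^2\varphi+(\lambda+\Omega)e^{-s}\sin^2\varphi+\tfrac12s'\sin2\varphi .\label{mod}
\end{equation}
At fixed $s$, the map $\alpha\mapsto\varphi$ is increasing and commutes with translation by $\pi$.

\medskip
\noindent{\bf 4.} Equations (\ref{phase}) and (\ref{mod}) are invariant under
\begin{equation}
(\Omega,s,\alpha,\varphi)\mapsto(-\Omega,-s,\alpha+\tfrac\pi2,\varphi+\tfrac\pi2)
\qquad\text{and}\qquad (x,\alpha,\varphi)\mapsto(-x,-\alpha,-\varphi) .\label{sym}
\end{equation}
These maps preserve phase increments. They carry either kind of left tail to a right tail with $\Omega>0$, and $\alpha_-$ to $\alpha_+$ modulo $\pi$.

\section{A universal error bound}

\noindent{\bf Theorem 1.} {\it If there are at most $p$ wells, then for every $\hbar>0$ and every $n\ge1$
\begin{equation}
\pi\nu_n\,\varepsilon_n\le p\log\frac1{\varepsilon_n}+8p-4 .\label{main}
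\end{equation}
In particular, if $X=\pi\nu_n/p>1$, then
\begin{equation}
\varepsilon_n\le\frac{\log X-\log\log X+9}{X} .\label{main2}
\end{equation}
For a convex superpotential one also has $\frac12<E_n/E_n^S<\frac53$ for all $n\ge1$.}

\medskip
The WKB choice $s=\operatorname{artanh}(\Omega/\lambda)$ makes the first two coefficients in (\ref{mod}) equal, but it diverges at the turning points. We truncate it, and use the difference between $\lambda_n$ and $\mu_n$ to absorb the cost of the truncation.

Drop the index $n$, assume $\varepsilon>0$, and rescale $x$ and $\Omega$ so that $\lambda=1$. Put
\[
q=\sqrt{1-\varepsilon} ,\qquad S=\tfrac12\log(1/\varepsilon) ,
\]
so that $\mu=q$ or $\mu=1/q$. Let $x_-<x_+$ be the endpoints of the tails. Given a cutoff $\sigma>0$, take $s=\operatorname{artanh}\Omega$ where $|\Omega|\le\tanh\sigma$, and $s=\sigma\operatorname{sgn}\Omega$ elsewhere. For almost every $c$, both $\pm c$ are regular values of $\Omega$, and then $|\Omega|=c$ has at most $2p$ solutions. Hence
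\begin{equation}
\frac12\int|s'|\,dx=\frac12\int_0^{\tanh\sigma}\#\{|\Omega|=c\}\,\frac{dc}{1-c^2}\le p\sigma .\label{tv}
\end{equation}
The interval $(x_-,x_+)$ consists of allowed intervals and at most $p-1$ barriers, on which $|\Omega|\ge1$. On a barrier $s$ is constant and $\alpha$ cannot cross $\frac\pi4+\pi\mathbb Z$ downwards. It also cannot cross $\pi\mathbb Z$ upwards if $\Omega\ge1$, or $\frac\pi2+\pi\mathbb Z$ upwards if $\Omega\le-1$. Thus each barrier changes $\varphi$ by at most $\pi$.

\subsection{The exact level lies above the approximate one}

Here $\mu=q$, and we take $\sigma=S$. For $|\Omega|\le1$,
\[
(1\mp\Omega)e^{\pm s}\ge(1-\Omega^2/q^2)_+^{1/2} .
\]
To see this, let $\Omega\ge0$. Where $s$ is not truncated, both coefficients equal $\sqrt{1-\Omega^2}$. Truncation increases $(1+\Omega)e^{-s}$. For the other coefficient use
\[
(1-\Omega)^2-(1-q^2)(1-\Omega^2/q^2)=(q-\Omega/q)^2\ge0 .
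\]
Since $\int(1-\Omega^2/q^2)_+^{1/2}dx=K(q)/q=\pi\nu/q$, equations (\ref{mod}) and (\ref{tv}) give
\[
\varphi(x_+)-\varphi(x_-)\ge\pi\nu/q-pS-(p-1)\pi .
\]
By (\ref{tails}), $\varphi(x_+)<\alpha_++\arctan e^S-\frac\pi4$. By (\ref{sym}), $\varphi(x_-)>\alpha_--\arctan e^S+\frac\pi4$. As $2\arctan e^S-\frac\pi2=\arcsin\tanh S$, we obtain
\begin{equation}
\pi\nu\Big(\frac1q-1\Big)\le pS+(p-1)\pi+\arcsin\frac{q^2}{2-q^2} .\label{above}
\end{equation}

\subsection{The exact level lies below the approximate one}

Now $\mu=1/q$. We take $\sigma=S+\log2$ and put $k=(1-q^2\Omega^2)_+^{1/2}$, so that $\int k\,dx=q\pi\nu$. For $|\Omega|\le1$ both coefficients $(1\mp\Omega)e^{\pm s}$ are at most $k$. Indeed, the one that is increased by truncation is at most $2e^{-\sigma}=\sqrt{1-q^2}$. Therefore
\begin{equation}
\varphi(x_+)-\varphi(x_-)\le\int_{x_-}^{x_+}k\,dx+p\sigma+(p-1)\pi .\label{inner}
\end{equation}

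On the right tail we have $s=\sigma$ and $\varphi>n\pi$. Let
\[
\varphi_*=n\pi+\arctan\frac2{1+q}=\alpha_++\eta ,\qquad \eta=\arctan\frac{1-q}{3+q} .
\]
For fixed $\varphi\in[n\pi,\varphi_*]$, the right side of (\ref{mod}) is affine in $\Omega$. It lies in $[0,\sqrt{1-q^2}]$ at $\Omega=1$ and is non-positive at $\Omega=1/q$. Since $k$ is concave in $\Omega$ on $[1,1/q]$, it follows that $\varphi'\le k$ on the tail whenever $\varphi\le\varphi_*$. Moreover, this right side tends to $-\infty$ as $\Omega\to\infty$, uniformly for $\varphi\in[n\pi,\varphi_*]$. Because $\varphi>n\pi$, the angle cannot stay below $\varphi_*$ on the whole tail. Integrating up to the first point where $\varphi\ge\varphi_*$, and using (\ref{sym}) for the left tail, we get
\[
\varphi(x_+)\ge\alpha_++\eta-\int_{x_+}^\infty k\,dx ,\qquad
\varphi(x_-)\le\alpha_--\eta+\int_{-\infty}^{x_-}k\,dx .
\]
Together with (\ref{inner}) this gives
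\begin{equation}
\pi\nu(1-q)\le p(S+\log2)+(p-1)\pi-2\arctan\frac{1-q}{3+q} .\label{below}
\end{equation}

\subsection{End of the proof}

Since $1/q-1\ge1-q\ge\varepsilon/2$, each of (\ref{above}) and (\ref{below}) implies (\ref{main}). For $y=X\varepsilon$ we then have $y+\log y\le\log X+8$. This gives (\ref{main2}) if $y\ge\frac12\log X$. Otherwise (\ref{main2}) holds because $\log\log X\le\frac12\log X$.

Finally, let $p=1$ and $\nu\ge1$. In (\ref{above}) and (\ref{below}) the left sides decrease with $q$ and the right sides increase. At $q^2=\frac35$ the left side of (\ref{above}) exceeds $0.914$ and its right side is below $0.902$. At $q^2=\frac12$ the left side of (\ref{below}) exceeds $0.92$ and its right side is below $0.89$. Hence $q^2>\frac35$ in the first case and $q^2>\frac12$ in the second. \hfill$\square$

\section{Examples: staircase wells}

\noindent{\bf Theorem 2.} {\it Fix $p$ and $\hbar$, and choose either broken or unbroken supersymmetry. Put $\ell_n=\log n-\log\log n$. For every large $n$ there are two functions $\Omega^\pm\in C^\infty$ of the chosen type, with at most $p$ wells, such that
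\begin{equation}
\frac{E_n}{E_n^S}=1\mp\frac{p\,\ell_n}{\pi n}+O\Big(\frac1n\Big) .\label{sharp}
\end{equation}
There are also two such functions with the same action $I(E)$ at every energy, for which
\begin{equation}
\frac{E_n}{E_n^S}=1\mp\gamma\,\frac{p\,\ell_n}{\pi n}+O\Big(\frac1n\Big) ,\qquad
\gamma=\frac{\pi}{4\log(1+\sqrt2)}=0.891\ldots\label{pair}
\end{equation}
The implied constants depend only on $p$.}

\medskip
By Theorem 1 and (\ref{sharp}), the supremum over all systems with at most $p$ wells is
\[
\boxed{\ \sup\varepsilon_n=\frac{p\,\big(\log n-\log\log n+O(1)\big)}{\pi n}\ }
\]
A rule that uses only the function $I$ and the type of supersymmetry predicts the same level for both systems in (\ref{pair}). On one of them its error is therefore asymptotically at least $\gamma$ times this supremum.

Staircase potentials are known to saturate the Calogero--Cohn bound on the number of bound states \cite{Ca}. Here we use many small steps, each placed at a prescribed phase.

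\subsection{One flank}

Let $m=\lfloor(n/\log n)^{1/4}\rfloor$ and
\[
s_j=2\log(m/j)\quad(1\le j\le m) ,\qquad \delta_j=s_{j-1}-s_j\quad(2\le j\le m) .
\]
Then $\sum\delta_j=s_1=\frac12\ell_n+O(1)$ and $\sum\delta_j^2=O(1)$. A {\it flank} consists of consecutive plateaus $\Omega=\tanh s_j$, for $j=m,m-1,\dots,2$, of lengths $t_j\cosh s_j$ with $0\le t_j\le2\pi$. We solve (\ref{phase}) across it with initial value $0$. To define $\varphi$ we use $s=s_j$ on plateau $j$, and $s=s_1$ at the end.

\medskip
\noindent{\it 1. The phase at $\lambda=1$.} By (\ref{mod}), plateau $j$ adds exactly $t_j$ to $\varphi$. Let $\varphi_j$ be the value at its end. At the following step $\alpha$ is continuous, so $\varphi$ is moved by the flow of $d\varphi/ds=\frac12\sin2\varphi$ over a time $\delta_j$. This map has Lipschitz constant at most $e^{\delta_j}$ and adds $\frac12\delta_j\sin2\varphi_j+O(\delta_j^2)$. Since $|\varphi-\alpha|<\frac\pi2$, the increment of $\alpha$ across the flank is
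\begin{equation}
\sum_jt_j+G+O(1) ,\qquad G=\frac12\sum_j\delta_j\sin2\varphi_j .\label{flank}
\end{equation}
Choosing the $t_j\in[\frac\pi2,\frac{3\pi}2)$ one after another, we can prescribe every $\varphi_j$ modulo $\pi$.

\medskip
\noindent{\it 2. Nearby energies.} Let $|\lambda-1|\le pm^{-4}$. The advance of $\varphi$ on plateau $j$ differs from $t_j$ by at most $2\pi|\lambda-1|e^{2s_j}$. Later steps amplify this difference by at most $e^{s_1-s_j}$. The total change is at most
\[
2\pi pm^{-4}\sum_je^{s_1+s_j}=2\pi p\sum_jj^{-2} ,
\]
so (\ref{flank}) still holds. It holds for any initial value as well: solutions of (\ref{phase}) cannot cross and may be shifted by $\pi$, so any two increments differ by less than $\pi$. Finally,
\[
\big|(\lambda^2-\Omega^2)_+^{1/2}-(1-\Omega^2)^{1/2}\big|\le|\lambda^2-1|\cosh s_j
\]
on plateau $j$. This plateau therefore contributes $t_j+O(j^{-4})$ to $K(\lambda)$.

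\subsection{Wells with the largest error}

Build a well from a floor $\Omega=0$ of length $L$, a flank on its right and a reflected flank on its left. The two flanks may have different $t_j$, but they will have the same $G$. Choose $L$ so that $L$ plus the sum of the $t_j$ of both flanks equals $\pi\nu_n/p$. Then $L=\pi n/p+O(m)$.

Place $p$ copies of the well in a row, separated by barriers $\Omega=2$ of unit length. Outside this row let $\Omega$ grow monotonically from $2$ to $\infty$. For unbroken supersymmetry, reverse the sign of $\Omega$ to the left of the first floor. Let $\Theta(\lambda)$ be the increment across the row of the solution of (\ref{phase}) with initial value $0$. By (\ref{sym}) and (\ref{flank}), for $|\lambda-1|\le pm^{-4}$,
\begin{equation}
\Theta(\lambda)=\pi\nu_n+pL(\lambda-1)+2pG+O(1) ,\qquad K(\lambda)=\pi\nu_n+pL(\lambda-1)+O(1) .\label{row}
\end{equation}
At each jump we now insert a monotone $C^\infty$ transition layer. In these layers $|\alpha'|\le4$, so (\ref{row}) persists if they are thin enough. The resulting smooth $\Omega$ has at most $p$ wells.

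The angle of the $n$-th eigenfunction stays between $\alpha_-$ and $\alpha_+$, since it can cross these values only upwards. Its increment across the row is thus less than $\pi\nu_n$. If $\lambda_n\le2$, that increment exceeds $\pi\nu_n-\frac\pi2$ by (\ref{tails}). As $\Theta$ increases with $\lambda$, for $\lambda\le2$ we have
\[
\Theta(\lambda)>\pi\nu_n+\pi\ \Rightarrow\ \lambda_n<\lambda ,\qquad
\Theta(\lambda)<\pi\nu_n-\tfrac{3\pi}2\ \Rightarrow\ \lambda_n>\lambda .
\]
For large $n$ we have $2|G|/L\le s_1/L<\frac12pm^{-4}$. So (\ref{row}) applies, and gives $\lambda_n=1-2G/L+O(1/n)$ and $\mu_n=1+O(1/n)$. Hence
\begin{equation}
\frac{E_n}{E_n^S}=1-\frac{4pG}{\pi n}+O\Big(\frac1n\Big) .\label{ratio}
\end{equation}
The choices $\varphi_j\equiv\pm\frac\pi4$ give $4G=\pm\ell_n+O(1)$, which proves (\ref{sharp}).

\subsection{Two systems with the same classical action}

For $\Omega^+$ use the numbers $t_j$ on both flanks of each well. For $\Omega^-$ use $t_j+\frac\pi2c_j$ on one flank and $t_j-\frac\pi2c_j$ on the other, with $c_j\in\{0,1\}$. Use the same transition layers and outer parts in both. Each value of $|\Omega|$ then occupies the same total length in the two systems, so their actions agree. The two flanks of $\Omega^-$ have the same phases $\varphi_j^-$ modulo $\pi$, and hence the same $G$.

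At plateau $j$, first choose $c_j$ so that $\varphi_j^+-\varphi_j^-\equiv\frac\pi2+d_j$ modulo $\pi$, with $|d_j|\le\frac\pi4$. This difference does not depend on $t_j$. Then choose $t_j$ so that
\[
\varphi_j^\pm\equiv\pm\big(\tfrac\pi4+\tfrac12d_j\big) ,\qquad\text{whence}\qquad \sin2\varphi_j^\pm=\pm\cos d_j .
\]
Let $c(D)$ be the $\frac\pi2$-periodic extension of $\cos D$ from $[-\frac\pi4,\frac\pi4]$. It is Lipschitz and at least $1/\sqrt2$. The effect of a step shows that the $d_j$ have lifts $D_j$ modulo $\frac\pi2$ with
\[
D_{j-1}-D_j=\delta_jc(D_j)+O(\delta_j^2) .
\]
Consequently $\int_{D_m}^{D_2}dD/c(D)=s_1+O(1)$. The mean value of $1/c$ is $1/\gamma$, so
\[
\sum_j\delta_j\cos d_j=D_2-D_m+O(1)=\gamma s_1+O(1) .
\]
Thus $4G=\pm\gamma\ell_n+O(1)$, and (\ref{ratio}) gives (\ref{pair}). \hfill$\square$

\section{The single well: products of levels and the ground state norm}

The asymptotic form of Theorem 1 is insensitive to a constant shift of $\nu_n$. The next result does detect such a shift.

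\medskip
\noindent{\bf Theorem 3.} {\it Let $p=1$ and $\Phi(E)=\sum_{n\ge1}\log_+(E/E_n)$. In the unbroken case let ${\cal Z}=\int e^{-2(W-\min W)/\hbar}dx$ be the squared norm of the ground state. For $E\ge E_1^S$,
\begin{equation}
\Phi(E)=\int_0^E\frac{I(E')}{\pi\hbar}\,\frac{dE'}{E'}-\log\frac{\sqrt{2E}\,{\cal Z}}{\hbar}+R(E) ,\qquad -\frac72<R(E)<\frac52 ,\label{jensen}
\end{equation}
where the term containing ${\cal Z}$ is omitted in the broken case. Moreover, there is an absolute constant $C$ such that, for every single well, every $\hbar$ and every $N$,
\begin{equation}
\frac1C\le\prod_{n=1}^N\frac{E_n}{E_n^S}\le C .\label{product}
\end{equation}}

We apply Jensen's formula to a Wronskian, which we estimate at complex energies. Put $\Lambda=\sqrt{2E}$, and let $\langle\cdot\rangle$ denote the mean over the circle $|z|=\Lambda^2$. Place a minimum of $|\Omega|$ at the origin. The functions $w_\pm(x)=|\Omega(\pm x)|$ are then $C^1$ and non-decreasing on $x\ge0$, with $w_\pm(0)=w_0<\Lambda$.

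\subsection{Half of the well}

\noindent{\it 1. The decaying solution.} Let $w$ be either of $w_\pm$, and let $g(x,z)$ be the square integrable solution of
\[
-g''+(w^2+w')g=zg ,\qquad x\ge0 .
\]
Normalize it to $1$ at a point $x_1$ with $w(x_1)>\Lambda$. By Weyl theory \cite{Te} it is analytic in $z$ off $[w(x_1)^2,\infty)$. Define
\[
f=wg-g' ,\qquad M=-\frac{g'}g ,\qquad \kappa=\sqrt{w^2-z} ,\qquad r=\frac{\kappa-M}{\kappa+M} ,
\]
with $\operatorname{Re}\kappa>0$ for $z\notin[w^2,\infty)$. At $z=0$ we have $f'=-wf$. Also $f\ne0$ there, since $\exp\int w$ is not square integrable.

To the right of $x$ the potential is at least $w(x)^2$. Integration by parts therefore gives $-g'\bar g=P+\kappa^2Q$ at $x$, with $P,Q>0$. For $z\notin[w^2,\infty)$ it follows that $g\neq0$ and $\operatorname{Re}(M/\kappa)>0$, so that $|r|<1$.

\medskip
\noindent{\it 2. The WKB amplitude.} Set $B=(\kappa g-g')\sqrt{1+w/\kappa}$. Differentiating, and using $1/(\kappa+M)=(1+r)/(2\kappa)$, we find the exact equation
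\begin{equation}
\frac{B'}B=-\kappa+r\,\frac{w-\kappa}{2\kappa^2}\,w' .\label{amp}
\end{equation}
Choose $x_\Lambda$ with $w(x_\Lambda)=\Lambda$. At that point
\[
B=g\,\kappa\,(1+M/\kappa)\sqrt{1+w/\kappa} .
\]
Here $g$ is analytic on the closed disc $|z|\le\Lambda^2$ and has no zeros inside. The other factors have positive real part inside, so their logarithms lie in the Hardy space $H^2$. The mean value property gives
\[
\langle\log|B(x_\Lambda,z)|\rangle=\log|B(x_\Lambda,0)|=\log|\sqrt2f(x_\Lambda,0)| .
\]

\noindent{\it 3. The mean at the origin.} Let $w<\Lambda$. On the circle $|w-\kappa|\le\Lambda$, because $|w-\kappa|\le|w+\kappa|$ and the product of the two is $\Lambda^2$. The Cauchy--Schwarz inequality gives $\langle|\kappa|^{-2}\rangle\le(\Lambda^4-w^4)^{-1/2}$. So the mean modulus of the last term of (\ref{amp}), integrated over $[0,x_\Lambda]$, is at most
\[
\frac12\int_0^\Lambda\frac{dw}{\sqrt{\Lambda^2-w^2}}=\frac\pi4 .
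\]
Cauchy's formula on the slit disc gives $\langle\kappa\rangle=w+\frac1\pi\int_{w^2}^{\Lambda^2}\sqrt{z-w^2}\,dz/z$. Integrating (\ref{amp}), we conclude that
\begin{equation}
\langle\log|B(0,z)|\rangle=\log|\sqrt2f(0,0)|+\frac1\pi\int_0^{\Lambda^2}\frac{dz}z\int_0^\infty(z-w^2)_+^{1/2}dx+e ,\qquad |e|\le\frac\pi4 .\label{half}
\end{equation}

\subsection{Joining the halves}

All quantities are now evaluated at $x=0$, with subscripts $\pm$ for the two halves.

\medskip
\noindent$\bullet$ {\it Unbroken supersymmetry.} Here $w_0=0$, and $g_\pm(\pm x)$ are the decaying solutions for $2h^{(1)}$. Up to sign, their Wronskian is
\[
\Delta=f_+g_-+f_-g_+=\frac{B_+B_-}{2\kappa}\,F ,\qquad F=1-r_+r_- .
\]
At $z=0$ we have $g_\pm=f_\pm\int_0^\infty\exp(-2\int_0^xw_\pm)\,dx$. Hence $\Delta(0)=f_+f_-{\cal Z}$.

\medskip
\noindent$\bullet$ {\it Broken supersymmetry.} The decaying solutions for $2h^{(0)}$ are $f_+(x)$ and $g_-(-x)$. Up to sign, their Wronskian is
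\[
\Delta=f_+f_--zg_+g_-=\frac{B_+B_-}2\,F ,\qquad F=1-r_+r_-\frac{w_0-\kappa}{w_0+\kappa} ,
\]
and $\Delta(0)=f_+f_-$.

\medskip
In both cases the zeros of $\Delta$ in the disc are simple and are the numbers $2E_n$. Jensen's formula reads $\Phi(E)=\langle\log|\Delta|\rangle-\log|\Delta(0)|$. With (\ref{half}) it yields (\ref{jensen}), where
\[
R=e_++e_-+\langle\log|F|\rangle .
\]
Since $|F-1|<1$ off $[0,\infty)$, we have $R\le\frac\pi2+\log2<\frac52$.

For the lower bound, consider first $z=-\Lambda^2$. There
\[
M=\min_{y(0)=1}\int_0^\infty\big[y'^2+(w^2+w'+\Lambda^2)y^2\big]dx\ge\kappa ,
\]
so $r_\pm\le0$. In the broken case this gives $F(-\Lambda^2)\ge1$. In the unbroken case $K(\Lambda)\ge\pi$, so $\Lambda x_\Lambda\ge\frac\pi2$ on at least one side. On that side the trial function $y=(1-\Lambda x)_+$ gives $M\le\Lambda+\frac23\Lambda+\Lambda<3\Lambda$. Hence $|r|<\frac12$ there, and $F(-\Lambda^2)>\frac12$.

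As a function of $\sqrt{-z}$, $F$ maps the right half-plane into itself. The Schwarz--Pick lemma gives
\[
|F(-\Lambda^2e^{2i\theta})|\ge F(-\Lambda^2)\tan\Big(\frac\pi4-\frac{|\theta|}2\Big) ,\qquad|\theta|<\frac\pi2 .
\]
The mean of the logarithm of this tangent is $-4/\pi$ times Catalan's constant, which exceeds $-1.17$. Therefore $R>-\frac\pi2-\log2-1.17>-\frac72$, and (\ref{jensen}) is proved.

\subsection{Cancellation of the errors}

In this subsection all implied constants are absolute. Put $\chi=1$ in the unbroken case and $\chi=0$ in the broken case. Let $\nu(E)=I(E)/\pi$ and $\Phi^S(E)=\sum\log_+(E/E_n^S)$. Since $\nu(E)/\sqrt E$ is non-decreasing,
\begin{equation}
\frac{E_{n'}^S}{E_n^S}\le\Big(\frac{\nu_{n'}}{\nu_n}\Big)^2\quad(n'\ge n) ,\qquad \int_0^{E_1^S}\nu\,\frac{dE}E\le2 .\label{growth}
\end{equation}

\noindent{\it 1. Interpolation of the action.} Let $\tilde\nu$ be the linear interpolant of $\nu$ on the cells $[E_n^S,E_{n+1}^S]$. We claim that
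\begin{equation}
\int_{E_1^S}^\infty|\nu-\tilde\nu|\,\frac{dE}E=O(1) .\label{interp}
\end{equation}
Take the block of cells $J\le n<2J$ and rescale the energy so that $E_J^S=1$. By (\ref{growth}) the block is $[1,T]$ with $T\le9$, and its cells have length at most $H=O(1/J)$. We can write $\nu(E)=\int(E-V)_+^{1/2}d\rho(V)$ with a positive measure $\rho$.

For a single $V$, the $L^1$ interpolation error of $(E-V)_+^{1/2}$ on the block is $O(H^{3/2})$. Indeed, the cells meeting $[V,V+H]$ have total length at most $3H$, and on them the function is $O(H^{1/2})$. Later cells contribute at most $H^2\int_H^\infty t^{-3/2}dt$.

Let $D=J^{-1/3}$. On cells that end before $T-D$, only $V\le T-D$ contributes, and the $\rho$-mass of this range is at most $\nu(T)/\sqrt D\le2J/\sqrt D$. The other cells have total length at most $D+H$, and $|\nu-\tilde\nu|\le1$. The block therefore contributes $O(H^{3/2}JD^{-1/2}+D+H)=O(J^{-1/3})$. Summing over $J=1,2,4,\dots$ proves (\ref{interp}).

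On cell $n$, the function $\tilde\nu-\frac\chi2-n$ is bounded and has mean zero. By (\ref{growth}), its integral against $dE/E$ is $O(n^{-2})$. On the same cell $E\,d\Phi^S/dE=n$. Thus, for $E\ge E_1^S$,
\begin{equation}
\Phi^S(E)=\int_0^E\nu(E')\frac{dE'}{E'}-\frac\chi2\log\frac E{E_1^S}+O(1) .\label{phis}
\end{equation}

\noindent{\it 2. The norm of the ground state.} In the unbroken case $K(\mu_1)=\pi$. The interval $\{|\Omega|\le\mu_1/2\}$ then has length at most $2\pi/(\sqrt3\mu_1)$, and outside it $e^{-2W}$ decays at rate at least $\mu_1$. Also, $|\Omega|\le\mu_1$ over a length $\pi/(2\mu_1)$ on at least one side of the origin. Hence
\[
\tfrac12(1-e^{-\pi})\le\mu_1{\cal Z}\le2+2\pi/\sqrt3 .
\]

\noindent{\it 3. The product.} Comparing (\ref{jensen}) with (\ref{phis}), we get $\Phi-\Phi^S=O(1)$ for $E\ge E_1^S$. This also holds for smaller $E$, where $\Phi^S=0$ and $0\le\Phi\le\Phi(E_1^S)$. Finally,
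\[
\sum_{n=1}^N\log E_n=\max_{E>0}\,[\,N\log E-\Phi(E)\,] ,
\]
and the same identity relates $E_n^S$ to $\Phi^S$. This proves (\ref{product}). \hfill$\square$

\section{Anharmonic oscillators}

The four oscillators of Reference \cite{GMT} are covered for every value of $\hbar$:
\begin{center}
\begin{tabular}{cccc}
\hline
$\Omega$ & $p$ & supersymmetry & $\nu_n$\\
\hline
$x^3+x$ & $1$ & unbroken & $n$\\
$x^3-x$ & $3$ & unbroken & $n$\\
$x^2+1$ & $1$ & broken & $n-1/2$\\
$x^2-1$ & $2$ & broken & $n-1/2$\\
\hline
\end{tabular}
\end{center}
Theorem 1 applies to all four and Theorem 3 to the two single wells. For $\Omega=x^3+x$, the number ${\cal Z}$ in (\ref{jensen}) is the partition function that is expanded in vacuum diagrams in \cite{GMT}.

The last two oscillators were quantized in \cite{GMT} with integers, rather than with the half-integers of \cite{Eck,IJ}. Theorem 3 distinguishes the two choices at every $\hbar$. For $\Omega=x^2+1$ we have $d\log I/d\log E\to\frac34$ as $E\to\infty$. Replacing $n-\frac12$ by $n$ thus multiplies the product of the first $N$ approximate levels by $N^{2/3+o(1)}$, so the integer rule does not satisfy (\ref{product}).

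\section{Outlook}

We have not computed the best constant in (\ref{product}). Nor have we shown that some rule based on the action attains the lower bound given by (\ref{pair}). For several wells, our bounds do not resolve tunnelling splittings, which depend on the barriers and not only on $I(E)$. A natural next problem is an analogue of Theorem 3 for convex superpotentials with two or more degrees of freedom, where no phase equation is available.

\begin{thebibliography}{99}

\bibitem{CBC} A. Comtet, A. Bandrauk and D. Campbell, Phys. Lett. B {\bf 150} (1985) 159.

\bibitem{GMT} M.A. Gonz\'alez Le\'on, J. Mateos Guilarte and M. de la Torre Mayado, {\it From ${\cal N}=2$ supersymmetric classical to quantum mechanics and back: the SUSY WKB approximation}, hep-th/0603225.

\bibitem{DKS} R. Dutt, A. Khare and U. Sukhatme, Phys. Lett. B {\bf 181} (1986) 295.

\bibitem{GMRB} A. Gangopadhyaya, J.V. Mallow, C. Rasinariu and J. Bougie, {\it Exactness of SWKB for shape invariant potentials}, arXiv:2005.06683.

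\bibitem{GBR} A. Gangopadhyaya, J. Bougie and C. Rasinariu, {\it Exactness of semiclassical quantization rule for broken supersymmetry}, arXiv:2012.05053.

\bibitem{Eck} B. Eckhardt, Phys. Lett. B {\bf 168} (1986) 245.

\bibitem{IJ} A. Inomata and G. Junker, Phys. Rev. A {\bf 50} (1994) 3638.

\bibitem{BGR} J. Bougie, A. Gangopadhyaya and C. Rasinariu, {\it The supersymmetric WKB formalism is not exact for all additive shape invariant potentials}, arXiv:1802.00068.

\bibitem{NS} Y. Nasuda and N. Sawado, {\it SWKB quantization condition for conditionally exactly solvable systems and the residual corrections}, arXiv:2108.12567.

\bibitem{DMY} J. Dong, P.D. Miller and G. Young, {\it Rigorous methods for Bohr--Sommerfeld quantization rules}, arXiv:2505.05342.

\bibitem{VN} S. V\~u Ng\d{o}c, {\it WKB for semiclassical operators: how to fly over caustics (and more)}, arXiv:2603.25601.

\bibitem{SW} O. Sutton and A.B. Watson, {\it WKB spectral asymptotics for a one-dimensional Dirac operator with a slowly varying mass profile}, arXiv:2605.27592.

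\bibitem{BC} F. Brau and F. Calogero, {\it Upper and lower limits for the number of S-wave bound states in an attractive potential}, math-ph/0210046.

\bibitem{DM} G.M. Dall'Ara and A. Martini, {\it An optimal multiplier theorem for Grushin operators in the plane}, I, Rev. Mat. Iberoam. {\bf 39} (2023); II, J. Fourier Anal. Appl. {\bf 28} (2022).

\bibitem{Te} G. Teschl, {\it Mathematical Methods in Quantum Mechanics}, 2nd ed., AMS, 2014, Chapter 9.

\bibitem{Ca} F. Calogero, Commun. Math. Phys. {\bf 1} (1965) 80.

\end{thebibliography}

\end{document}
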